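\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nbhd}{\mathrm{N}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Baire measurable matchings via edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Marks and Unger that a locally
  finite bipartite Borel graph in which finite sets expand by a factor of
  $1+\epsilon$ has a Borel perfect matching on an invariant comeager Borel
  set. The matching is what remains after repeatedly deleting sparse sets of
  unnecessary edges, and the only combinatorial property carried through the
  induction is Hall's condition itself. As a consequence we recover their
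  theorem that paradoxical actions by Borel automorphisms have Baire
  measurable paradoxical decompositions.
\end{abstract}

\maketitle

\section{Introduction}

The pieces in the Banach-Tarski paradox cannot all be Lebesgue measurable.
They can, however, all have the Baire property, as Dougherty and
Foreman~\cite{DF} proved in answer to a question of Marczewski. Marks and
Unger later found that this has nothing to do with the geometry of $\R^3$.

\begin{thm}[{\cite[Theorem 1.1]{MU}}]\label{paradox}
  If an action of a group by Borel automorphisms of a Polish space has a
  paradoxical decomposition, then it has one whose pieces all have the Baire
  property.
\end{thm}

They deduce this from the following Baire category version of Hall's
theorem, which is also the source of the matchings in their solution of the
dynamical von Neumann-Day problem. Here $\Nbhd_G(F)$ is the set of vertices
that have a neighbor in $F$.

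\begin{thm}[{\cite[Theorem 1.3]{MU}}]\label{matching}
  Let $G$ be a locally finite Borel graph on a Polish space $X$, with a
  bipartition $\{B_0,B_1\}$ that need not be Borel. Let $\epsilon>0$, and
  assume that $\card{\Nbhd_G(F)} \geq (1+\epsilon)\card{F}$ whenever $F$ is a
  finite subset of $B_0$ or of $B_1$. Then $G$ has a perfect matching whose
  restriction to some $G$-invariant comeager Borel set is Borel.
\end{thm}

The purpose of this note is to give a simpler proof of
Theorem~\ref{matching}, and hence of Theorem~\ref{paradox}. The proof
in~\cite{MU} (see also the survey~\cite[Section 8]{P}) matches a sparse set of
vertices at each stage and removes the matched pairs from the graph. This
destroys the hypothesis of the theorem. One therefore introduces a family of
conditions $\mathrm{Hall}_{\epsilon,n}$, which ask for expansion only from
large sets that are connected in the distance-two graph, and shows by cases
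that each residual graph satisfies such a condition with new parameters.
Kastner and Lyons~\cite{KL} follow the same scheme for nonbipartite graphs.

We instead keep every vertex and delete edges. At each stage we take a sparse
set of edges and delete, all at once, those of them which could be deleted
individually without violating Hall's condition. A set witnessing a first
failure of Hall's condition would have to meet two edges deleted at the same
stage. This makes it large on the scale of that stage, and so on the scale of
every earlier stage too. Everything it has ever lost is then covered by its
expansion in the \emph{original} graph. Thus we never need to know that the
intermediate graphs expand, and a single count replaces the auxiliary
conditions, their changing parameters, and the division into cases. We also
never choose a partner for any vertex: the edges that survive form the
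matching.

The ingredients have earlier sources. Deleting edges until a graph is minimal
subject to Hall's condition is Rado's method of proving Hall's
theorem~\cite{R}. The use of increasingly sparse Borel sets, and of disjoint
balls to count how often they meet a connected set, comes from~\cite{MU}. In
particular, Lemma~\ref{sparse} is an edge version of \cite[Lemma 3.1]{MU}, and
we prove it by the Kuratowski-Ulam argument indicated there. The passage from
matchings to paradoxical decompositions in Section~\ref{sec:paradox} also
follows~\cite{MU}.

Another route to Theorem~\ref{paradox} has recently become available.
Bernshteyn, Bowen, and Weilacher~\cite{BBW} obtain Borel matchings and Borel
paradoxical decompositions when the asymptotic separation index is finite, and
this index is at most $1$ on a comeager set by
\cite[Theorem 4.8(b)]{CJMST}. Their matching theorem for index $1$ assumes a
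Borel bipartition and expansion by a factor of $2$, and they leave the factor
$1+\epsilon$ as a conjecture, so it does not give Theorem~\ref{matching}. We
make no use of the asymptotic separation index.

\section{Definitions}

We identify a graph on $X$ with its set of edges, so all of our subgraphs
have the full vertex set $X$. A set of edges is \define{Borel} if the
corresponding symmetric subset of $X \times X$ is Borel. We write $H-e$ for
$H \setminus \{e\}$. A set of vertices is \define{$G$-invariant} if no edge of
$G$ leaves it, and \define{connected} if it induces a connected subgraph of
$G$. Distances are always measured in the original graph $G$, with an edge
regarded as the set of its two endpoints. A set of edges is
\define{$r$-sparse} if any two distinct members are at distance at least $2r$.

A bipartite graph $H$ on $X$ satisfies \define{Hall's condition} if
$\card{\Nbhd_H(F)} \geq \card{F}$ for all finite $F \subset X$. Subsets of
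opposite sides have disjoint neighborhoods, so this agrees with the usual
condition on subsets of each side, but it does not mention the bipartition.

We use three classical theorems.
\begin{itemize}
\item \emph{Hall's theorem.} A locally finite bipartite graph satisfies Hall's
condition exactly when it has a perfect matching. (A matching covering either
side is given by \cite{H} or \cite{R}, and the Schr\"oder-Bernstein argument
combines the two.)
\item \emph{The Lusin-Novikov theorem} \cite[Theorem 18.10]{K}. A Borel subset
of a product of two Polish spaces whose vertical sections are countable has
Borel projection to the first factor. Hence, in a locally finite Borel graph,
Borel conditions remain Borel when we quantify over the vertices, edges, or
finite subsets of the component of a given point.
\item \emph{The Kuratowski-Ulam theorem} \cite[Theorem 8.41]{K}. If $X$ and
$Y$ are Polish, $R \subset X \times Y$ is Borel, and $\{y : (x,y) \in R\}$ is
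comeager for every $x$, then $\{x : (x,y) \in R\}$ is comeager for comeagerly
many $y$.
\end{itemize}

A \define{paradoxical decomposition} of an action of $\Gamma$ on $X$ consists
of a finite partition $\{C_{j,k} : j \in \{1,2\},\ k<m\}$ of $X$ and elements
$\gamma_{j,k} \in \Gamma$ such that $\{\gamma_{j,k} \cdot C_{j,k} : k<m\}$ is a
partition of $X$ for each $j$. Empty pieces are allowed.

\section{Baire measurable matchings}

We first cover the edges of a graph, away from a meager set, by Borel sets
that are as sparse as we like.

\begin{lemma}\label{sparse}
  Suppose $G$ is a locally finite Borel graph on a Polish space $X$, and
  $r_0,r_1,\ldots$ are positive integers. There are $r_n$-sparse Borel sets
  $E_n \subset G$ and a $G$-invariant comeager Borel set $A$ such that every
  edge meeting $A$ belongs to some $E_n$.
\end{lemma}

\begin{proof}
Fix a countable basis $\U$ for $X$ that is closed under finite unions. For
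$U \in \U$, let $E(U,n)$ be the Borel set of edges $e \in G$ such that
\[\{x \in U : d_G(x,e) \leq 2r_n\} = e.\]
This set is $r_n$-sparse: if $e$ and $e'$ are distinct members, then $e'$ has
an endpoint in $U \setminus e$, and that endpoint is at distance greater than
$2r_n$ from $e$. Since balls in $G$ are finite, for every edge $e$ and every
$n$ there is a $U \in \U$ with $e \in E(U,n)$.

Give $\U$ the discrete topology, and say that $p \in \U^\N$ \define{covers} $e$
if $e \in E(p(n),n)$ for some $n$. By the previous paragraph, the $p$ covering
a given edge form a dense open set. So for each $x \in X$, comeagerly many $p$
cover all of the countably many edges in the component of $x$. This relation
between $x$ and $p$ is Borel. By the Kuratowski-Ulam theorem, we can fix $p$ so
that it holds for comeagerly many $x$. Let $A$ be the set of these $x$, and let
$E_n = E(p(n),n)$.
\end{proof}

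\begin{proof}[Proof of Theorem~\ref{matching}.]
Choose a positive integer $r$ with $(1-4/r)(1+\epsilon) \geq 1$, and take $E_n$
and $A$ from Lemma~\ref{sparse} with $r_n = 2^n r$. Starting from $G_0 = G$,
define
\[D_n = \{e \in E_n \cap G_n : G_n - e \text{ satisfies Hall's condition}\},
\qquad G_{n+1} = G_n \setminus D_n.\]

We claim that every $G_n$ satisfies Hall's condition. This is true of $G_0$.
Suppose that it is true of $G_n$ but not of $G_{n+1}$, and let $F$ be a minimal
finite set with $\card{\Nbhd_{G_{n+1}}(F)} < \card{F}$. By minimality, $F$
cannot be split into two nonempty sets with disjoint neighborhoods in $G$.
Hence $F$ lies in one side of the bipartition, and $K = F \cup \Nbhd_G(F)$ is
connected. At least two edges of $D_n$ meet $F$, because deleting at most one
edge of $D_n$ from $G_n$ preserves Hall's condition. These two edges lie in $K$
and $D_n$ is $r_n$-sparse, so $\card{K} \geq r_n$.

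Now let $i \leq n$. Since $K$ is connected and $\card{K} \geq r_i$, each edge
meeting $F$ has at least $r_i$ points of $K$ at distance less than $r_i$ from
it. For distinct edges of $E_i$ these sets of points are disjoint, so at most
$\card{K}/r_i$ edges of $E_i$ meet $F$. The number of edges of
$G \setminus G_{n+1}$ that meet $F$ is therefore at most
\[\sum_{i \leq n} \frac{\card{K}}{2^i r} \leq \frac{2}{r}\card{K}
\leq \frac{4}{r}\card{\Nbhd_G(F)}.\]
Deleting an edge costs $F$ at most one neighbor, so
\[\card{\Nbhd_{G_{n+1}}(F)} \geq (1-4/r)\card{\Nbhd_G(F)}
\geq (1-4/r)(1+\epsilon)\card{F} \geq \card{F}.\]
This contradiction proves the claim.

By the claim, Hall's condition for $G_n - e$ need only be tested on finite
subsets of the $G$-component of $e$. So by induction each $G_n$ is Borel, and
hence so is $M = \bigcap_n G_n$. Only finitely many edges meet any given finite
set, so $M$ also satisfies Hall's condition, and it contains a perfect matching
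$P$. No edge $e \in M \setminus P$ can belong to any $E_n$, since
$P \subset G_n - e$ would then put $e$ in $D_n$. Thus $P$ agrees on $A$ with the
Borel set $M$.
\end{proof}

The same proof gives the one-sided theorem noted in~\cite{MU}, where $B_0$ is
Borel and only its subsets are assumed to expand. One restricts Hall's
condition to subsets of $B_0$ throughout, and takes $P$ to be a matching
covering $B_0$.

\section{Paradoxical decompositions}\label{sec:paradox}

It remains to apply Theorem~\ref{matching} to the usual graph joining one copy
of $X$ to two others.

\begin{proof}[Proof of Theorem~\ref{paradox}.]
Let $\Gamma$ be the group and $X$ the space, and let $S \subset \Gamma$ be a
finite symmetric set containing the group elements of some paradoxical
decomposition. Moving the translated pieces back gives two injections
$X \to X$ with disjoint ranges, each of which sends every $x$ into
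$S \cdot x$. So for all finite $F \subset X$ we have
$\card{S \cdot F} \geq 2\card{F}$, and hence
$\card{S^2 \cdot F} \geq 4\card{F}$.

List the symmetric set $S^2$ as $\gamma_0,\ldots,\gamma_{m-1}$. Let $G$ be the
graph on $\{0,1,2\} \times X$ that joins $(0,x)$ to $(j,\gamma_k \cdot x)$ for
all $x \in X$, $j \in \{1,2\}$, and $k<m$. It is locally finite and Borel, and
it is bipartite with sides $\{0\} \times X$ and $\{1,2\} \times X$. If $F$ is a
finite subset of either side and $F'$ is its projection to $X$, then
\[\card{\Nbhd_G(F)} \geq \card{S^2 \cdot F'} \geq 4\card{F'} \geq 2\card{F}.\]
Theorem~\ref{matching} now gives a perfect matching $P$ of $G$ that is Borel on
an invariant comeager Borel set $A$.

Put $x$ in $C_{j,k}$ if $P$ matches $(0,x)$ to $(j,\gamma_k \cdot x)$ and $k$ is
least with this property. Since $P$ is a perfect matching, the sets $C_{j,k}$
partition $X$, and for each $j$ so do the sets $\gamma_k \cdot C_{j,k}$.
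Finally, each $C_{j,k}$ has Borel intersection with the comeager Borel set
$\{x : (0,x) \in A\}$, and therefore has the Baire property.
\end{proof}

\end{document}
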